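\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\FF}{\mathbb F}
\newcommand{\RP}{\mathbb R\mathrm P^{2}}
\newcommand{\TC}{\operatorname{TC}}
\newcommand{\SO}{\mathrm{SO}(3)}
\newcommand{\cS}{\mathcal S}
\newcommand{\cK}{\mathcal K}

\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lem}{Lemma}
\newtheorem{cor}{Corollary}
\newtheorem{thmA}{Theorem}
\renewcommand{\thethmA}{\Alph{thmA}}

\title{On the topological complexity of configuration spaces of the projective plane}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We compute the topological complexity of the space of $n$ ordered distinct points in the real projective plane, together with all its sequential versions. It equals $2n+2$ for $n=2,3$ and $2n+1$ for $n\geq 4$. The change at $n=4$ comes from the action of the rotation group, whose isotropy groups have order at most two from that point on.
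\end{abstract}

\section{Introduction}

For a surface $M$, write $F_n(M)$ for the space of ordered $n$-tuples of distinct points of $M$. Its fundamental group is the pure braid group $P_n(M)$. A path in $F_n(M)$ describes a motion of $n$ labelled particles without collisions.

The difficulty of choosing such motions continuously is measured by an invariant of Farber \cite{F}, extended by Rudyak \cite{R}. Let $X$ be a path-connected space and let $s\geq2$. Evaluating a path at $s$ equally spaced times defines a fibration $X^{[0,1]}\to X^s$. The \emph{$s$-th topological complexity} $\TC_s(X)$ is the least integer $k$ such that $X^s$ is covered by $k+1$ open sets, over each of which this fibration has a section. One writes $\TC=\TC_2$. With this normalisation a point has complexity $0$.

\medskip

The complexity of $F_n(\R^2)$ was found by Farber and Yuzvinsky \cite{FY}. Cohen and Farber \cite{CF} treated the closed orientable surfaces: $\TC(F_n(M))$ is $2n-3$ for the sphere ($n\geq3$), $2n$ for the torus, and $2n+2$ in higher genus. The sequential versions are in \cite{GoG}. Bianchi and Recio-Mitter \cite{BR} studied configurations on aspherical surfaces, orientable or not. For the projective plane, $\TC(\RP)=3$ by \cite{FTY}. The space $F_2(\RP)$ has the homotopy type of the flag manifold $S^3/Q_8$, whose complexities were studied in \cite{GGGL}, and Iwase and Miyata \cite{IM} proved with the help of a computer that $\TC(S^3/Q_8)=6$. We know of no computation of $\TC_s(F_n(\RP))$ with $n\geq3$. Our purpose is to give the answer in all cases.

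\begin{thm}\label{thm:main}
Let $n\geq2$ and $s\geq 2$. Then
\[
\TC_s\big(F_n(\RP)\big)=
\begin{cases}
s(n+1) & \text{if } n=2 \text{ or } n=3,\\
s(n+1)-1 & \text{if } n\geq4.
\end{cases}
\]
\end{thm}

Together with the value for $n=1$, this gives:

\begin{cor}
The topological complexity of $F_n(\RP)$ is $2n+2$ if $n=2$ or $n=3$, and $2n+1$ for every other $n\geq1$.
\end{cor}

We claim no novelty for the values at $n=2$. We include this case because our proof of it, which needs no computer, is the first half of the proof for $n=3$.

The number $s(n+1)$ is the upper bound given by the homotopy dimension. Grant \cite{Gr} showed that a principal action of a compact Lie group lowers the dimensional bound for $\TC$ by the dimension of the group. The value $2n-3$ for the sphere fits this pattern, since $\SO$ acts freely on $F_n(S^2)$ for $n\geq 3$. On $F_n(\RP)$ the action is never free, because a half-turn fixes a projective line pointwise. Theorem~\ref{thm:main} shows that the bound then drops by exactly one if the isotropy groups have order at most two, and does not drop if one of them has order four. This matches the fact that $P_n(\RP)$ contains the quaternion group only for $n=2,3$ (see \cite{GG}). We do not determine the complexity of the unordered configuration spaces of $\RP$.

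\medskip

Section 2 reduces the problem to a question about equivariant maps to a join. This point of view goes back to Schwarz \cite{S}, and was developed for $\TC$ by Costa and Farber \cite{CoF} and by Farber, Grant, Lupton and Oprea \cite{FGLO}. Section 3 deals with $n\geq4$. There the upper bound comes from a stratification in the style of Fox and Neuwirth \cite{FoN}. The lower bound uses two subgroups whose conjugates meet only in the central subgroup of order two, a variant of the method of Grant, Lupton and Oprea \cite{GLO}. It also uses a class on a product of lens spaces, of the kind introduced by Farber and Grant \cite{FG}. Section 4 deals with $n=2,3$ by exhibiting a cohomology class which vanishes on the non-free part of the join. The facts on centralisers needed there are proved in the Appendix.

\section{Joins and the central involution}

\subsection{Notations}

Fix $n\geq2$ and $s\geq2$, and put $X=F_n(\RP)$ and $G=\pi_1(X)$. The group $S^3$ of unit quaternions acts by conjugation on the space $\R^3$ of pure quaternions, with basis $e_1,e_2,e_3=i,j,k$. It therefore acts on $\RP$ and on $X$, through $\SO$. Let $Q=\{\pm1,\pm e_1,\pm e_2,\pm e_3\}$, and let $V=\{1,t_1,t_2,t_3\}$ be its image in $\SO$. Thus $t_a$ is the half-turn about $e_a$. Its fixed set in $\RP$ consists of the point $[e_a]$ and the line $\ell_a=e_a^{\perp}$.

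Let $B=\SO/V=S^3/Q$ be the manifold of pairs formed by a point of $\RP$ and a line through it, with base point $([e_1],\ell_3)$. Define
\[
\pi:X\to B,\qquad (p_1,\dots,p_n)\mapsto (p_1,\ \text{the line }p_1p_2).
\]
For $n=2$ this is a bundle with fibre $\R$, so that $G=Q$. For $n\geq3$, forgetting the last point is a bundle whose fibre has the homotopy type of a finite graph \cite{FN}. By the Leray--Serre spectral sequence, for every local system $\mathcal M$,
\begin{equation}\label{eq:dim}
H^j(X^s;\mathcal M)=0\qquad\text{for } j>s(n+1).
\end{equation}

The action of $S^3$ lifts to the universal cover $\widetilde X$ and commutes with the action of $G$. The element $-1\in S^3$ acts as a deck transformation $z$, which is central in $G$. The map $\pi$ lifts to an $S^3$-equivariant map $\varphi:\widetilde X\to S^3$ such that
\[
\varphi(g\tilde x)=\varphi(\tilde x)\,\pi_*(g)^{-1}\qquad(g\in G).
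\]
In particular $\pi_*(z)=-1$, and $z$ has order two. We write $Z$ both for $\{1,z\}\subset G$ and for $\{\pm1\}\subset Q$. For $1\leq l\leq n$, let $\chi_l:G\to\FF_2$ be the class of the $l$-th strand in $\pi_1(\RP)$. Note that $\chi_l(z)=0$.

Let $\cS$ be the set of cosets of the diagonal subgroup in $G^s$. The element $(z,\dots,z)$ acts trivially on $\cS$, so $\cS$ carries an action of
\[
\Lambda=G^s/\langle(z,\dots,z)\rangle .
\]
If $(g_1,\dots,g_s)$ fixes a point of $\cS$, then the $g_j$ are pairwise conjugate in $G$. We denote by $J_N$ the join of $N$ copies of $\cS$. It is an $(N-2)$-connected simplicial complex of dimension $N-1$, and an element of $\Lambda$ which preserves a simplex fixes it pointwise.

Finally, $H^*_\Gamma(Y)$ denotes the Borel cohomology of a $\Gamma$-space $Y$. Classes in the cohomology of $\Gamma$ are restricted to $Y$ along the map from $Y$ to a point.

\subsection{Criteria for upper and lower bounds}

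We use the following theorem of Schwarz \cite{S}. A fibration over a paracompact space has local sections over some cover by $N$ open sets if, and only if, its $N$-fold fibrewise join has a global section.

\begin{prop}\label{prop:upper}
One has $\TC_s(X)\leq s(n+1)$. The inequality is strict if there is a $G^s$-equivariant map from $\widetilde X^s$ to a free $\Lambda$-CW complex $E$ of dimension less than $s(n+1)$.
\end{prop}

\begin{proof}
Put $N=s(n+1)$. The $(N+1)$-fold join of the path fibration has $(N-1)$-connected fibre, so it has a section by (\ref{eq:dim}).

Lifting paths to $\widetilde X$ defines a map from the path fibration to the covering of $X^s$ with fibre $\cS$. This map is bijective on the path components of the fibres. After taking $N$-fold joins, both fibres are $(N-2)$-connected. The map between them is an isomorphism on $\pi_{N-1}$, both groups being $\widetilde H_0(\cS)^{\otimes N}$. So the two joins have the same primary obstruction to a section, and by (\ref{eq:dim}) there is no further obstruction.

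A section of the join of the covering is the same thing as an equivariant map $\widetilde X^s\to J_N$. Since $E$ is free of dimension at most $N-1$, it maps equivariantly to $J_N$. Hence the obstruction vanishes, and $\TC_s(X)<N$.
\end{proof}

\begin{prop}\label{prop:lower}
Let $P\to X^s$ be a map from a connected CW complex, and let $\Gamma$ be a quotient of $\pi_1(P)$ through which the action on $\cS$ factors. Let $\Sigma\subset J_N$ be the set of points with non-trivial stabiliser in $\Gamma$. Suppose that a class $\xi\in H^N(\Gamma;\mathcal M)$ vanishes in $H^N_\Gamma(\Sigma;\mathcal M)$ and does not vanish in $H^N(P;\mathcal M)$. Then $\TC_s(X)\geq N$.
\end{prop}

\begin{proof}
The simplices of $J_N$ outside the subcomplex $\Sigma$ are permuted freely and have dimension less than $N$. So $H^N_\Gamma(J_N,\Sigma;\mathcal M)=0$, and $\xi$ vanishes in $H^N_\Gamma(J_N;\mathcal M)$.

Suppose that $\TC_s(X)<N$. Then the covering with fibre $\cS$ has local sections over a cover by $N$ open sets, which gives an equivariant map $\widetilde X^s\to J_N$. We obtain a $\Gamma$-equivariant map to $J_N$ from the covering of $P$ with group $\Gamma$. Therefore $\xi$ vanishes on $P$, a contradiction.
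\end{proof}

\section{The case of at least four points}

In this section $n\geq4$.

\subsection{A complex with small stabilisers}

For $1\leq k\leq n-1$, let $X_k\subset X$ be the set of configurations for which exactly $k$ of the lines $p_1p_2,\dots,p_1p_n$ are distinct. It is an $\SO$-invariant submanifold, closed in the open set $X_k\cup\dots\cup X_{n-1}$.

\begin{lem}\label{lem:strata}
If $D$ is a component of $X_k$, then $\pi_*$ embeds $\pi_1(D)$ as a proper subgroup of $Q$.
\end{lem}

\begin{proof}
We have $X_k=S^3\times_Q Y$, where $Y$ is the fibre of $X_k$ over $([e_1],\ell_3)$. The lines through $[e_1]$ other than $\ell_3$ form a family of parallel lines in the affine plane $\RP\setminus\ell_3$, and $\ell_3\setminus\{[e_1]\}$ is an interval. A component of $Y$ is thus specified by three data:
\begin{itemize}
\item the partition of $\{2,\dots,n\}$ according to the lines through $[e_1]$;
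\item the order of the $k-1$ lines other than $\ell_3$;
\item the order of the points on each line.
\end{itemize}
Each component is a product of convex sets, hence contractible. So $\pi_*$ identifies $\pi_1(D)$ with the stabiliser in $Q$ of a component of $Y$.

The half-turn $t_1$ preserves every line through $[e_1]$ and reverses the order on it. It can preserve a component only if each of the $k$ lines carries a single point, that is, if $k=n-1$. The half-turn $t_2$ reverses the order of the lines other than $\ell_3$, so it can preserve a component only if $k\leq2$. Since $n\geq4$, these two conditions are incompatible.
\end{proof}

\begin{lem}\label{lem:nerve}
There are a simplicial $G$-complex $\cK$ of dimension at most $n-2$ and a $G$-equivariant map $\psi:\widetilde X\to\cK$ with the following property. The stabiliser of every point of $\cK$ contains $Z$, has order at most $4$, and is embedded in $Q$ by $\pi_*$.
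\end{lem}

\begin{proof}
Choose an $\SO$-invariant open tubular neighbourhood $U_k$ of each $X_k$. The components of the preimages of $U_1,\dots,U_{n-1}$ cover $\widetilde X$. Let $\cK$ be the nerve of this cover, and let $\psi$ be given by a partition of unity on $X$ subordinate to the $U_k$.

The vertices of a simplex have distinct indices $k$. So $\dim\cK\leq n-2$, and the stabiliser of a point is contained in that of a vertex. The latter is conjugate to the image of some $\pi_1(D)$, to which Lemma~\ref{lem:strata} applies. Finally, the connected group $S^3$ preserves each member of the cover, so $z$ acts trivially on $\cK$.
\end{proof}

\subsection{The upper bound}

\begin{prop}\label{prop:ub}
For $n\geq4$, one has $\TC_s(X)\leq s(n+1)-1$.
\end{prop}

\begin{proof}
We construct a complex $E$ as in Proposition~\ref{prop:upper}. Consider
\[
W=(S^3)^{s-1}\times\cK^s,\qquad \dim W\leq s(n+1)-3,
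\]
with the CW topology, where $S^3$ is triangulated as the boundary of the cross-polytope with vertex set $Q$. Define $\omega:\widetilde X^s\to W$ by
\[
\omega(\tilde x_1,\dots,\tilde x_s)=\big(c_2,\dots,c_s;\ \psi(\tilde x_1),\dots,\psi(\tilde x_s)\big),\qquad c_j=\varphi(\tilde x_1)^{-1}\varphi(\tilde x_j).
\]
Let $(g_1,\dots,g_s)$ act on $\cK^s$ factor by factor, and on $(S^3)^{s-1}$ by $c_j\mapsto q_1c_jq_j^{-1}$, where $q_j=\pi_*(g_j)$. This action is cellular and factors through $\Lambda$, and $\omega$ is equivariant.

Suppose that $(g_1,\dots,g_s)$ fixes a given point of $W$. Then $q_j=c_j^{-1}q_1c_j$, so by Lemma~\ref{lem:nerve} all the $g_j$ are determined by $q_1$, which lies in a subgroup of $Q$ of order at most $4$. It follows that stabilisers in $\Lambda$ have order at most $2$. Moreover, a non-trivial element of a stabiliser has $q_1\neq\pm1$.

For $a=1,2$, define $v_a:\widetilde X^s\to S^2$ by $v_a=\varphi(\tilde x_1)\,e_a\,\varphi(\tilde x_1)^{-1}$. Let $\varepsilon_a:\Lambda\to\{\pm1\}$ be the character given by $q_1^{-1}e_aq_1=\varepsilon_ae_a$. An element $\gamma\in\Lambda$ multiplies $v_a$ by $\varepsilon_a(\gamma)$. If $\gamma\ne1$ fixes a point of $W$, then $\varepsilon_1(\gamma)=-1$ or $\varepsilon_2(\gamma)=-1$.

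Pass to the second barycentric subdivision of $W$. The stabilisers of the vertices of a simplex are then nested, so the non-trivial ones coincide. Give a vertex with stabiliser $\{1,\gamma\}$, $\gamma\neq1$, the colour $1$ if $\varepsilon_1(\gamma)=-1$, and the colour $2$ otherwise. Leave the other vertices uncoloured. This colouring is invariant, and no simplex has both colours. Let $\rho_a: W\to[0,1]$ be affine on simplices, equal to $1$ at the vertices of colour $a$ and to $0$ at the other vertices. Set
\[
E=\big\{(w,y_1,y_2)\in W\times\R^3\times\R^3\ :\ |y_1|=\rho_1(w),\ |y_2|=\rho_2(w)\big\},
\]
where $\Lambda$ acts on $y_a$ through $\varepsilon_a$.

Let $\sigma$ be a simplex, with uncoloured face $\sigma_0$ and coloured face $\sigma_1$. The part of $E$ over $\sigma$ is the join $\sigma_0*(\sigma_1\times S^2)$. Using a centrally symmetric cell structure on $S^2$, we see that $E$ is a $\Lambda$-CW complex of dimension at most $\dim W+2\leq s(n+1)-1$.

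The action on $E$ is free. Indeed, suppose that $\gamma\ne1$ fixes $(w,y_1,y_2)$. Then it fixes all the vertices of the smallest simplex containing $w$, so these have a common colour $a$. Hence $|y_a|=1$ and $\gamma$ sends $y_a$ to $-y_a$, a contradiction. The required equivariant map $\widetilde X^s\to E$ is $\big(\omega,\ (\rho_1\circ\omega)v_1,\ (\rho_2\circ\omega)v_2\big)$.
\end{proof}

\subsection{Two tori of configurations}

Fix radii $0<r_2<\dots<r_{n-1}<1$, and let $T=(\R/2\pi\Z)^{n-2}$, with coordinates $\theta_2,\dots,\theta_{n-1}$. We define two maps $h,h':T\to X$. For both of them, the points with index $2\leq l\leq n-1$ are
\[
p_l=[\,e_1+r_l(\cos\theta_l\,e_2+\sin\theta_l\,e_3)\,].
\]
The two remaining points are
\[
(p_1,p_n)=([e_1],[e_2])\ \text{ for } h,\qquad (p_1,p_n)=([e_3],[e_1])\ \text{ for } h'.
\]
Then $h(-\theta)=t_3h(\theta)$ and $h'(-\theta)=t_3h'(\theta)$.

Let $C\subset Q$ be the cyclic group of order $4$ generated by $e_3$, and let $e_3$ act on $T$ by $\theta\mapsto-\theta$. Put
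\[
Y=S^3\times_CT,\qquad L=S^3/C,\qquad A=\pi_1(Y)=\Z^{n-2}\rtimes C .
\]
The maps $h,h'$ extend to $S^3$-equivariant maps $f,f':Y\to X$. Both $f_*$ and $f'_*$ send $-1\in C$ to $z$.

\begin{lem}\label{lem:disjoint}
Let $a,a'\in A$. If $f_*(a)$ and $f'_*(a')$ are conjugate in $G$, then $a=a'\in Z$.
\end{lem}

\begin{proof}
Every $\chi_l$ vanishes on the images of $\Z^{n-2}\times Z$. The generator of $C$ is represented by the rotation about $e_3$ through angles from $0$ to $\pi$, applied to $h(0)$ or to $h'(0)$. This moves each point of $\ell_3$ once along $\ell_3$, and fixes $[e_3]$. So on this generator
\[
\chi_1f_*=\chi_nf_*=\chi_nf'_*=1,\qquad \chi_1f'_*=0 .
\]
Comparing the values of $\chi_1$ shows that $a\in\Z^{n-2}\times Z$. Comparing those of $\chi_n$ then gives $a'\in\Z^{n-2}\times Z$.

Consider the double cover of $X$ corresponding to $\ker\chi_1$. On it, the tangent plane at $p_1$ is oriented. For $2\leq l\leq n-1$, the angle at $p_1$ from the line $p_1p_n$ to the line $p_1p_l$ is therefore a continuous function to $\R/\pi\Z$. It induces a homomorphism $\lambda_l:\ker\chi_1\to\Z$. The deck involution changes the sign of the angle, so $|\lambda_l|$ is invariant under conjugation in $G$. Also $\lambda_l(z)=0$.

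Along $h$ the angle equals $\pm\theta_l$. Along $h'$ it stays in $(-\pi/4,\pi/4)$. Thus $\lambda_l(f'_*(a'))=0$, whereas $\lambda_l(f_*(a))$ is $\pm2$ times the $l$-th coordinate of $a$. As this holds for every $l$, we get $a\in Z$. The same argument with the indices $1$ and $n$ exchanged gives $a'\in Z$. Since $z$ is central and non-trivial, $a=a'$.
\end{proof}

\subsection{Conclusion of the proof}

\begin{thm}\label{thm:four}
For $n\geq4$, one has $\TC_s(F_n(\RP))=s(n+1)-1$.
\end{thm}

\begin{proof}
By Proposition~\ref{prop:ub}, only the lower bound remains. Apply Proposition~\ref{prop:lower} to the map $f\times f'\times f\times\dots\times f:Y^s\to X^s$ and to the group $\Gamma=A^s/\langle(-1,\dots,-1)\rangle$. By Lemma~\ref{lem:disjoint}, $\Gamma$ acts freely on $\cS$, so $\Sigma$ is empty. It suffices to find a cohomology class of $\Gamma$ of degree $s(n+1)-1$ which is non-zero on $Y^s$.

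Let $\mu\in H^1(C;\Z/4)$ be a generator, and let $\nu\in H^2(C;\Z/4)$ be the reduction of a generator of $H^2(C;\Z)$. Then $H^*(L;\Z/4)$ is free with basis $1,\mu,\nu,\mu\nu$. Write $\mu_j,\nu_j$ for the corresponding classes on the $j$-th factor of $C^s$. The differences $\mu_j-\mu_1$ and $\nu_j-\nu_1$ are pulled back along the homomorphism $(c_1,\dots,c_s)\mapsto c_jc_1^{-1}$, so they define classes of $\Gamma$. Put
\[
\beta=(\mu_2-\mu_1)(\nu_2-\nu_1)^2\prod_{j=3}^s(\mu_j-\mu_1)(\nu_j-\nu_1)\in H^{3s-1}(\Gamma;\Z/4).
\]
On $L^s$ we have $\nu_j^2=0$, so $(\nu_2-\nu_1)^2=-2\nu_1\nu_2$. The component of $\beta$ in $H^2(L)\otimes H^3(L)^{\otimes(s-1)}$ is therefore $\pm2\,\nu_1\prod_{j\geq2}\mu_j\nu_j$, which is not zero.

The $n-2$ coordinates on $\Z^{n-2}$ are crossed homomorphisms from $A/Z$ to $\Z$, twisted by the sign character of $C/Z$. Their cup product $\tau$ has degree $n-2$ and restricts to a generator of the top cohomology of the fibre $T$ of $Y\to L$. The class $\xi=(\tau\times\dots\times\tau)\,\beta$ of $\Gamma$ has degree $s(n-2)+3s-1=s(n+1)-1$. Integration along the fibres of $Y^s\to L^s$ sends it to $\pm\beta\neq0$, so it is non-zero on $Y^s$.
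\end{proof}

\section{The case of two and three points}

In this section $n=2$ or $n=3$, and coefficients are in $\FF_2$ unless stated otherwise. By Proposition~\ref{prop:upper}, we have to prove that $\TC_s(X)\geq s(n+1)$. We apply Proposition~\ref{prop:lower} with $P=X^s$ and $\Gamma=\Lambda$.

\subsection{A class which vanishes on the non-free part}

For $a=1,2,3$, let $x_a\in H^1(V)$ be the character with kernel $\{1,t_a\}$, so that $x_1+x_2+x_3=0$. The extension $Q\to V$ has class $q(x)=x_1^2+x_1x_2+x_2^2$. We also use the standard description
\[
H^*(B)=\FF_2[x_1,x_2]/\big(q(x),x_1^3\big),
\]
in which $u=x_1^2x_2$ generates $H^3(B)$.

There are $s$ projections $\Lambda\to V$. We denote the pull-backs of $x_a$ along the first two by $x_a$ and $y_a$. The corresponding homomorphism $\Lambda\to V\times V$ lifts to $(Q\times Q)/\langle(-1,-1)\rangle$, a central extension with class $q(x)+q(y)$. Hence
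\begin{equation}\label{eq:q}
q(x)=q(y)\quad\text{in } H^2(\Lambda).
\end{equation}
Define
\[
\delta=(x_1+y_1)(x_2+y_2)(x_1+y_2)\in H^3(\Lambda).
\]
Up to the order of the variables, this is the top double Schubert polynomial of the symmetric group on three letters.

\begin{lem}\label{lem:delta}
Let $s=2$, and let $\gamma\in\Lambda$ fix a point of $\cS$.
\begin{enumerate}
\item If $\gamma$ has order two, then $\delta$ vanishes on the centraliser of $\gamma$.
\item If $\gamma$ has infinite order, then $\delta$ vanishes on the commensurator of $\langle\gamma\rangle$.
\end{enumerate}
\end{lem}

\begin{proof}
Represent $\gamma$ by a pair $(g,h)$ of conjugate elements of $G\setminus Z$.

(1) By Theorem~\ref{thm:app}, there is an index $a$ such that $\pi_*(g)$ and $\pi_*(h)$ lie in $\{\pm e_a\}$. A pair $(g',h')$ centralising $\gamma$ conjugates $(g,h)$ to $(g,h)$ or to $(zg,zh)$. So $\pi_*(g')$ commutes with $e_a$ exactly when $\pi_*(h')$ does. In other words, $x_a=y_a$ on the centraliser. This settles the cases $a=1$ and $a=2$. If $a=3$, write $q(x)=x_3^2+x_1x_3+x_1^2$. On the centraliser, (\ref{eq:q}) becomes
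\[
0=(x_1+y_1)(x_3+x_1+y_1)=(x_1+y_1)(x_1+y_2),
\]
and again $\delta=0$.

(2) Here $n=3$. The class $\delta$ comes from $G/Z\times G/Z$. By Theorem~\ref{thm:app}, the commensurators of $\langle g\rangle$ and $\langle h\rangle$ in $G/Z$ are infinite cyclic or infinite dihedral. A pair which commensurates $\langle\gamma\rangle$ centralises both $g$ and $h$ modulo $Z$, or inverts both. The pairs with this property form a group $\Pi$, isomorphic to $\Z^2$ or to $\Z^2\rtimes\{\pm\mathrm{Id}\}$. It acts properly on $\R^2$, freely outside a discrete set whose points have stabilisers of order two. Hence a class in $H^3(\Pi)$ is zero as soon as it vanishes on the subgroups of order two.

An involution of $\Pi$ is a pair of involutions of $G/Z$. By Theorem~\ref{thm:app} it maps to some $(t_a,t_b)\in V\times V$. If both $x_1+y_1$ and $x_2+y_2$ are non-zero on $(t_a,t_b)$, then $\{a,b\}=\{1,2\}$, and in that case $x_1+y_2$ is zero on it. So $\delta$ vanishes on $\Pi$.
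\end{proof}

\begin{prop}\label{prop:vanish}
For all $s\geq2$ and all $N$, the class $(x_1+y_1)\,\delta$ vanishes in $H^4_\Lambda(\Sigma)$.
\end{prop}

\begin{proof}
A non-trivial element of $\Lambda$ which fixes a point of $\cS$ has its first coordinate outside $Z$. So the projection onto the first two factors maps $\Sigma$ equivariantly into the corresponding set for $s=2$, and we may assume that $s=2$. Then $\cS=G$, with the action $(g,h)\cdot k=gkh^{-1}$. A point of $J_N$ is a formal convex combination of $N$ elements of $G$. We cover $\Sigma$ by two invariant open subsets.

Let $O_1$ consist of the points of $\Sigma$ which give weight more than $1/2$ to some coset of $Z$. This coset is unique, so we get a continuous equivariant map from $O_1$ to the discrete set $G/Z$. The stabilisers of $G/Z$ map to the diagonal of $V\times V$. Hence $x_1+y_1$ vanishes in $H^1_\Lambda(O_1)$.

Let $O_2$ consist of the points of $\Sigma$ whose support contains two elements $k_1,k_2$ with $k_1k_2^{-1}\notin Z$. The stabiliser of such a point embeds in $C_G(k_1k_2^{-1})/Z$. By Theorem~\ref{thm:app}, it has order two or is infinite cyclic. Attach to the point its stabiliser in the first case, and the commensurability class of its stabiliser in the second. The stabilisers of nearby points of $\Sigma$ are non-trivial subgroups of the given one, so this assignment is locally constant. It is an equivariant map from $O_2$ to a discrete set whose stabilisers are groups as in Lemma~\ref{lem:delta}. Hence $\delta$ vanishes in $H^3_\Lambda(O_2)$.

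Since $\Sigma=O_1\cup O_2$, the product of the two classes vanishes on $\Sigma$.
\end{proof}

\subsection{The complexity of $F_2(\RP)$}

For $j\geq3$, let $u_j\in H^3(\Lambda)$ be the pull-back of $x_1^2x_2\in H^3(V)$ along the $j$-th projection. Put
\[
\eta=(x_1+y_1)\,\delta\,y_1^2\,u_3\cdots u_s\in H^{3s}(\Lambda).
\]
In $H^*(B\times B)$, where $x_1^3=y_1^3=0$, we compute
\[
(x_1+y_1)\,\delta\,y_1^2=x_1^2y_1^2\big(x_1x_2+(x_1+x_2)y_2+y_2^2\big)=x_1^2x_2\cdot y_1^2y_2 .
\]
So, for $n=2$ and for $n=3$,
\begin{equation}\label{eq:eta}
\text{the image of $\eta$ in $H^{3s}(X^s)$ is }\ \pi^*u\times\dots\times\pi^*u .
\end{equation}

\begin{thm}\label{thm:two}
One has $\TC_s(F_2(\RP))=3s$.
\end{thm}

\begin{proof}
Here $\pi$ is a homotopy equivalence, so $\eta$ is non-zero on $X^s$ by (\ref{eq:eta}). It vanishes on $\Sigma$ by Proposition~\ref{prop:vanish}. We conclude by Propositions~\ref{prop:upper} and~\ref{prop:lower}.
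\end{proof}

\subsection{The complexity of $F_3(\RP)$}

Let $n=3$. We need one more degree in each factor, and we obtain it with twisted coefficients. Consider
\[
\varrho=(\chi_1+\chi_2,\ \chi_2+\chi_3):G/Z\to\FF_2^2 .
\]
Let $R$ be the group algebra of $\FF_2^2$ over $\FF_2$, viewed as a $G/Z$-module through $\varrho$, and let $I$ be its augmentation ideal. Let $\kappa\in H^1(G/Z;I)$ be the class of the extension $0\to I\to R\to\FF_2\to0$.

\begin{lem}\label{lem:kappa}
The product $\kappa\cdot\pi^*u$ is non-zero in $H^4(X;I)$.
\end{lem}

\begin{proof}
Let $B'\subset X$ be the $\SO$-orbit of $([e_1],[e_2],[e_3])$. The map $\pi$ sends it homeomorphically onto $B$, so $\pi^*u$ takes the value $1$ on $[B']$. On $\pi_1(B')=Q$ we have $\chi_a=x_a$. Hence $\varrho$ maps $\pi_1(B')$ onto $\FF_2^2$, with kernel $Z$.

Let $X'\to X$ be the connected covering defined by $\varrho$. The action of $\SO$ lifts to $X'$, and the preimage of $B'$ is a single free orbit. So the homology transfer of $[B']$ is the image of $[\SO]$ under an orbit map $\SO\to X'$.

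Now take three points on $\ell_3$. The rotation about $e_3$ through angles from $0$ to $\pi$ gives a loop on which $\chi_1=\chi_2=\chi_3=1$, and on which $\varrho$ therefore vanishes. So $t_3$ fixes the lifts of this configuration to $X'$. The orbit map of such a lift factors through the double covering $\SO\to\SO/\langle t_3\rangle$, and hence kills $[\SO]$ modulo $2$. All orbit maps are homotopic, because $X'$ is connected. Thus the transfer of $[B']$ is zero.

It follows that $\pi^*u$ is not in the image of the cohomology transfer, which is the map $H^3(X;R)\to H^3(X;\FF_2)$. By exactness, its image $\kappa\cdot\pi^*u$ under the connecting homomorphism is non-zero.
\end{proof}

\begin{thm}\label{thm:three}
One has $\TC_s(F_3(\RP))=4s$.
\end{thm}

\begin{proof}
The class $\xi=(\kappa\times\dots\times\kappa)\,\eta\in H^{4s}(\Lambda;I^{\otimes s})$ vanishes on $\Sigma$ by Proposition~\ref{prop:vanish}. By (\ref{eq:eta}), its image on $X^s$ is the cross product of $s$ copies of $\kappa\cdot\pi^*u$. This is non-zero by Lemma~\ref{lem:kappa} and the K\"unneth formula over $\FF_2$. We conclude by Propositions~\ref{prop:upper} and~\ref{prop:lower}.
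\end{proof}

Theorems~\ref{thm:four}, \ref{thm:two} and~\ref{thm:three} together prove Theorem~\ref{thm:main}.

\section*{Appendix: centralisers in $P_2(\RP)$ and $P_3(\RP)$}

The groups $P_2(\RP)$ and $P_3(\RP)$ are well understood (see \cite{VB,GG}). For the reader's convenience we derive the facts used in Section 4.

\begin{thmA}\label{thm:app}
Let $n=2$ or $n=3$. The group $G/Z$ is isomorphic to $V$ if $n=2$, and to $V*\Z/2$ if $n=3$. The homomorphism $\pi_*:G\to Q$ is injective on finite subgroups. Moreover, for $g\in G\setminus Z$:
\begin{enumerate}
\item if $g$ has finite order, then $C_G(g)/Z$ has order two;
\item if $g$ has infinite order, then $C_G(g)/Z$ is infinite cyclic, and the commensurator of $\langle g\rangle$ in $G/Z$ is infinite cyclic or infinite dihedral.
\end{enumerate}
\end{thmA}

\begin{proof}
For $n=2$ we have $G=Q$, and everything is clear. Let $n=3$ and put $\Omega=\RP\setminus\{[e_1],[e_2]\}$. The inclusion of the orbit of $([e_1],[e_2])$ in $F_2(\RP)$ is a homotopy equivalence. Restricting the bundle $X\to F_2(\RP)$ to this orbit gives $X\simeq S^3\times_Q\Omega$. Hence the kernel of $\pi_*$ is the free group $\pi_1(\Omega)$, so $\pi_*$ is injective on finite subgroups. It also follows that $G/Z$ is the orbifold fundamental group of $\Omega/V$.

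The orbifold $\RP/V$ is a triangle with mirror sides and three right-angled corners, the images of $[e_1]$, $[e_2]$ and $[e_3]$. Removing two corners leaves
\[
G/Z\cong\langle\,t_1,t_2,t\mid t_1^2,\ t_2^2,\ t^2,\ (t_1t_2)^2\,\rangle=V*\Z/2 .
\]
This group acts on its Bass--Serre tree with finite vertex stabilisers and trivial edge stabilisers.

A non-trivial element of finite order fixes exactly one vertex, which its centraliser also fixes. So if $g$ has finite order, then $C_G(g)$ is finite. It embeds in the centraliser of a non-central element of $Q$, and therefore has order $4$. This proves (1).

An element of infinite order has an axis. The commensurator of the subgroup which it generates preserves this axis, and acts faithfully on it because edge stabilisers are trivial. So the commensurator is infinite cyclic or infinite dihedral, and the centraliser is its subgroup of translations. The group $C_G(g)/Z$ is a non-trivial subgroup of the latter. This proves (2).
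\end{proof}

\end{document}
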